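\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,url}
\usepackage[mathscr]{eucal}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subs}[theorem]{ }
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\bl}{{\bm\lambda}}

\title{Short proofs for the monodromy conjecture, holomorphy conjecture,
and embedded Nash problem for Pfaffian ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Chen, Shi, Xu, and Zuo on Pfaffian
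ideals. The zeta functions come from counting torus fixed points, and the
monodromy eigenvalues come from Cramer's rule.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider a non-zero proper ideal $\cI$ on a smooth irreducible complex variety
$X$. Two conjectures tie its zeta functions to its Verdier monodromy. By the
\textit{monodromy conjecture} \cite{DL98,VPV10}, each pole of the motivic zeta
function should exponentiate to an eigenvalue. By the \textit{holomorphy
conjecture} \cite{Den91,LVP11}, the topological zeta function twisted by an
integer $d_0$ should have poles only if $d_0$ divides the order of an
eigenvalue. The coefficients of the motivic zeta function measure the contact
loci of $\cI$, and the \textit{embedded Nash problem} \cite{ELM04} asks for the
irreducible components of these loci. The survey \cite{Vey25} gives further
background.

For ideals of minors, Docampo \cite{Doc13} described the contact loci through
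orbits in the arc space, and Chen and Zuo \cite{CZ25} proved both conjectures.
For sub-maximal Pfaffians, the monodromy conjecture is due to L\H{o}rincz,
Raicu, Walther, and Weyman \cite{LRWW17}. Chen, Shi, Xu, and Zuo \cite{CSXZ25}
then treated the three questions for all Pfaffian ideals. They compute the
stabilizers of jets and the classes of their orbits in the Grothendieck ring,
and obtain the poles and the eigenvalues by summing over orbits. Doan
\cite{Doa26} has since given a shorter derivation of the topological zeta
function, by a method that fibers the strata of a resolution over flag
varieties. Lyu and Zhang \cite{LZ26} use such fibrations for the symmetric
determinant.

Here we reprove both main theorems of \cite{CSXZ25} without stabilizers, orbit
classes, or fibrations of strata. Throughout, $\M$ is the space of complex
skew-symmetric $m\times m$ matrices, $n=\lfloor m/2\rfloor$, and $\cP_k$ is
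generated by the Pfaffians of the principal $2k\times 2k$ submatrices. We fix
$1\le r\le n$, which is called $m_0$ in \cite{CSXZ25}.

\begin{subs}\textbf{Monodromy conjecture and holomorphy conjecture.}
For $1\le i\le r$ put
\[
N_i=r-i+1,\qquad \nu_i=\frac{(m-2i+2)(m-2i+1)}{2}.
\]
\end{subs}

\begin{theorem}\label{ThmA}
The following hold for $(\M,\cP_r)$.
\begin{enumerate}
\item The poles of $Z^{\mathrm{mot}}_{\cP_r}(T)$ are exactly
$-\nu_1/N_1,\dots,-\nu_r/N_r$.
\item We have
\[
Z^{\mathrm{top},(1)}_{\cP_r}(s)=\prod_{i=1}^r\frac{\nu_i}{N_is+\nu_i}
\qquad\text{and}\qquad
Z^{\mathrm{top},(d_0)}_{\cP_r}(s)=0\quad\text{for } d_0\ge2 .
\]
So for any $d_0\ge 1$, each pole of $Z^{\mathrm{top},(d_0)}_{\cP_r}(s)$ is some
$-\nu_i/N_i$ with $d_0\mid N_i$.
\item The number $1$ is a Verdier monodromy eigenvalue of $\cP_r$. If $r<n$,
then so is every $N$-th root of unity with $1\le N\le r$.
\end{enumerate}
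Consequently, $(\M,\cP_r)$ satisfies the monodromy conjecture and the
holomorphy conjecture.
\end{theorem}

\begin{remark}
The main theorem of \cite{CSXZ25} has only the last sentence of (2). When $r=n$
and $2\le d_0\le r$, that sentence and (3) do not suffice for the holomorphy
conjecture. The vanishing in (2) covers this case too.
\end{remark}

\begin{subs}\textbf{Embedded Nash problem.}
For $0\le l\le\infty$, let $\Lambda_{n,l}$ be the set of sequences
$\bl=(\lambda_1,\dots,\lambda_n)$ in $\mathbb Z_{\ge0}\cup\{\infty\}$ with
$\lambda_1\le\dots\le\lambda_n\le l+1$. Each $\bl$ labels a congruence orbit
$\cC_{\bl,l}$ of $l$-jets, defined in Section \ref{contact}. Write
$\sigma_j(\bl)=\lambda_1+\dots+\lambda_j$, and write $\bl\preceq\bl'$ if
$\sigma_j(\bl)\le\sigma_j(\bl')$ for all $j$.
\end{subs}

\begin{theorem}\label{ThmB}
Let $p\ge0$ be an integer and let $p\le l\le\infty$.
\begin{enumerate}
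\item The contact locus $\mathscr X^l_p(\cP_r)$ is the disjoint union of the
$\cC_{\bl,l}$ with $\bl\in\Lambda_{n,l}$ and $\sigma_r(\bl)=p$.
\item For $\bl,\bl'\in\Lambda_{n,\infty}$, we have
$\cC_{\bl',\infty}\subset\overline{\cC_{\bl,\infty}}$ if and only if
$\bl\preceq\bl'$.
\item For an integer $k$ with $p/r\le k\le p$, define $\bl^{(k)}$ by
\[
\lambda^{(k)}_j=\min\big\{k,\ \max\{0,\,p+(j-r)k\}\big\}.
\]
If $r<n$, the closures of the $\cC_{\bl^{(k)},\infty}$ in
$\mathscr X^\infty_p(\cP_r)$ are its distinct irreducible components. If $r=n$,
then $\mathscr X^\infty_p(\cP_r)$ is irreducible, with dense orbit
$\cC_{\bl^{(p)},\infty}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (3) corrects the list of components in the November 2025 version of
\cite{CSXZ25}. There the positions of the entries are shifted by one, $k$ stops
at $r$ instead of $p$, and the case $r=n$ is not set apart. These changes are
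needed. For $r=1$ and $p=2$ the printed list is empty. For $m=4$ and $r=p=2$
there is just one component, since $(0,2)\preceq(1,1)$.
\end{remark}

\begin{subs}\textbf{Method.}
Theorem \ref{ThmA} follows from two observations about the standard log
resolution $Y$ of $\cP_r$. First, every point of $Y$ fixed by the diagonal torus
lies on all the boundary divisors. So only one stratum has non-zero Euler
characteristic, and the topological zeta function has a single term. Second, an
invertible skew-symmetric matrix is determined up to a scalar by its sub-maximal
Pfaffians. This gives one-point fibers of the map from $Y$ to the blow-up of
$\cP_r$, at which A'Campo's formula has a single factor.

Several ingredients are known. The resolution is that of complete skew forms,
and its inductive charts appear in \cite{LRWW17,GS23,Doa26}. We include a proof.
Torus fixed points are used in \cite{LZ26} for the spaces of smooth quadrics
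that occur inside strata, whereas we apply them to the whole resolution. That a
divisor surviving on the blow-up yields eigenvalues was observed in dimension
two in \cite{LVP11}. A version of Lemma \ref{cramer} is a step in a stabilizer
computation in \cite[Section 4]{CSXZ25}; our point is that it can replace the
entire computation with jets. For Theorem \ref{ThmB} we keep the plan of
\cite{Doc13,CSXZ25}, namely normal forms followed by elementary degenerations.
We separate orbits by their cokernels, and we prove directly the reduction that
\cite{CSXZ25} takes from \cite{Doc13}.
\end{subs}

\begin{subs}\textbf{Organization.}
Section \ref{prelim} states the general facts we quote and one matrix identity.
Section \ref{contact} proves Theorem \ref{ThmB}. Section \ref{MC} proves Theorem
\ref{ThmA} and does not depend on Section \ref{contact}.
\end{subs}

\section{Preliminaries}\label{prelim}

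\begin{subs}\textbf{Jet/arc spaces and contact loci.}
Put $R_l=\C[[t]]/(t^{l+1})$ for $0\le l\le\infty$, where $t^\infty=0$. The space
$\M_l$ of $l$-jets is the set of skew-symmetric $m\times m$ matrices over $R_l$.
Its closed sets are defined by polynomials in the coefficients of the entries.
For an integer $p\le l$, the contact locus $\mathscr X_p^l(\cI)$ consists of the
jets along which $\cI$ generates the ideal $(t^p)$ of $R_l$.
\end{subs}

\begin{subs}\textbf{Zeta functions and the two conjectures.}
Let $\mu:Y\to X$ be a log resolution of $\cI$ that is an isomorphism outside
$V(\cI)$. Write $\cI\mathcal O_Y=\mathcal O_Y(-\sum_{i\in S}N_iE_i)$ and
$K_\mu=\sum_{i\in S}(\nu_i-1)E_i$, where the $E_i$ are smooth divisors with
normal crossings. For $I\subset S$, let $E_I^\circ$ be the set of points that
lie on $E_i$ exactly when $i\in I$. By additivity, the formulas below do not
require the $E_i$ to be connected.

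Let $\mathbb L$ be the class of $\mathbb A^1$ in the Grothendieck ring of
varieties, and put $T=\mathbb L^{-s}$. The zeta functions are given by
\cite{DL98,LVP11}
\[
Z^{\mathrm{mot}}_{\cI}(T)=\sum_{I\subset S}[E_I^\circ]\prod_{i\in I}
\frac{(\mathbb L-1)\mathbb L^{-\nu_i}T^{N_i}}{1-\mathbb L^{-\nu_i}T^{N_i}},
\qquad
Z^{\mathrm{top},(d_0)}_{\cI}(s)=\sum_{I\subset S_{d_0}}\chi(E_I^\circ)
\prod_{i\in I}\frac1{N_is+\nu_i},
\]
where $S_{d_0}=\{i\in S: d_0\mid N_i\}$. The function
$Z^{\mathrm{top},(1)}_{\cI}$ is the Euler characteristic specialization of
$Z^{\mathrm{mot}}_{\cI}$, which gives the standard inclusions (see
\cite{Vey25})
\begin{equation}\label{poles}
\{\text{poles of }Z^{\mathrm{top},(1)}_{\cI}\}\subset
\{\text{poles of }Z^{\mathrm{mot}}_{\cI}\}\subset\{-\nu_i/N_i : i\in S\}.
\end{equation}
To compute Euler characteristics we use the fixed point formula
\cite{BB73,Hu13}: if a torus $H$ acts on a complex variety $W$, then
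\begin{equation}\label{fixed}
\chi(W)=\chi(W^H).
\end{equation}

Let $\widehat X$ be the blow-up of $X$ along $\cI$, and let
$\phi:Y\to\widehat X$ be the induced map. At a point $e\in\widehat X$ over
$V(\cI)$, the monodromy zeta function $Z^{\mathrm{mon}}_{\cI,e}$ is the
alternating product of the characteristic polynomials of the Verdier monodromy.
Its zeros and poles therefore lie in the set $E(\cI)$ of Verdier monodromy
eigenvalues. The following is A'Campo's formula for ideals, with the sign
convention of \cite{CSXZ25}.
\end{subs}

\begin{theorem}[{\cite[Theorem 3.2]{VPV10}}]\label{acampo}
For every $e\in\widehat X$ over $V(\cI)$,
\[
Z^{\mathrm{mon}}_{\cI,e}(t)=\prod_{i\in S}(1-t^{N_i})^{\chi(E_i^\circ\cap\phi^{-1}(e))}.
\]
\end{theorem}

\begin{conjecture}[Monodromy conjecture]
Every pole $s_0$ of $Z^{\mathrm{mot}}_{\cI}$ satisfies
$e^{2\pi\sqrt{-1}s_0}\in E(\cI)$.
\end{conjecture}

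\begin{conjecture}[Holomorphy conjecture]
If no element of $E(\cI)$ has order divisible by $d_0$, then
$Z^{\mathrm{top},(d_0)}_{\cI}$ has no poles.
\end{conjecture}

\begin{subs}\textbf{Pfaffian ideals.}
Let $A$ be a skew-symmetric $m\times m$ matrix over a commutative $\C$-algebra
$R$, and put $\omega_A=\sum_{i<j}A_{ij}\,\bm e_i\wedge\bm e_j\in\bigwedge^2R^m$.
The coefficients of $\omega_A^k/k!$ are the principal $2k\times2k$ Pfaffians of
$A$. Hence the ideal $\cP_k(A)\subset R$ that they generate is unchanged by a
congruence $A\mapsto gAg^T$ with $g\in\mathrm{GL}_m(R)$. Also
$\cP_k(A)\subset\cP_{k-1}(A)$, where $\cP_0(A)=R$. Let
$J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$.
\end{subs}

\begin{lemma}\label{pivot}
A skew-symmetric matrix $B$ over $R$ with $B_{12}=1$ can be written uniquely as
\begin{equation}\label{schur}
B=\begin{pmatrix}I&0\\C&I\end{pmatrix}
\begin{pmatrix}J&0\\0&A'\end{pmatrix}
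\begin{pmatrix}I&C^T\\0&I\end{pmatrix}
=\begin{pmatrix}J&JC^T\\CJ&A'+CJC^T\end{pmatrix},
\end{equation}
with $A'$ skew-symmetric of size $m-2$. The entries of $C$ and $A'$ are
polynomials in those of $B$. For $u\in R$ and $k\ge1$ we have
$\cP_k(uB)=u^k\cP_{k-1}(A')$.
\end{lemma}

\begin{proof}
One reads off $C$ and then $A'$ from the last matrix. The identity
$\omega_{J\oplus A'}^k=k\,\bm e_1\wedge\bm e_2\wedge\omega_{A'}^{k-1}+\omega_{A'}^k$
gives $\cP_k(B)=\cP_{k-1}(A')+\cP_k(A')=\cP_{k-1}(A')$. Finally, the generators
of $\cP_k$ are homogeneous of degree $k$.
\end{proof}

\section{Contact loci}\label{contact}

\begin{subs}\textbf{Classification of orbits.}
For $\bl\in\Lambda_{n,l}$, let
$\delta_{\bl}=t^{\lambda_1}J\oplus\dots\oplus t^{\lambda_n}J$, with a zero row
and column added if $m$ is odd. Let $\cC_{\bl,l}\subset\M_l$ be its orbit under
congruence by $\mathrm{GL}_m(R_l)$. This group is irreducible, so the orbit is
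too. Evaluating $\cP_k$ at $\delta_\bl$ gives
\begin{equation}\label{order}
\cP_k(A)=(t^{\sigma_k(\bl)})\qquad\text{for }A\in\cC_{\bl,l}\text{ and }1\le k\le n.
\end{equation}
\end{subs}

\begin{proposition}\label{orbits}
We have $\M_l=\bigsqcup_{\bl\in\Lambda_{n,l}}\cC_{\bl,l}$. Together with
\eqref{order}, this proves Theorem \ref{ThmB}(1).
\end{proposition}

\begin{proof}
Jets lift to arcs, so we may take $l=\infty$ to show that these orbits cover
$\M_l$. The zero matrix is $\delta_{(\infty,\dots,\infty)}$. If $A\ne0$, let
$\lambda_1$ be the least order of an entry. After permuting and rescaling the
basis, $A=t^{\lambda_1}B$ with $B_{12}=1$. By Lemma \ref{pivot}, $A$ is
congruent to $t^{\lambda_1}(J\oplus A')$, and we apply induction on $m$ to $A'$.

For any $l$, the cokernel of a matrix in $\cC_{\bl,l}$ is isomorphic to
$R_l^{m-2n}\oplus\bigoplus_i\big(\C[[t]]/(t^{\lambda_i})\big)^{2}$. By the
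structure theorem for finitely generated $\C[[t]]$-modules, it determines $\bl$.
So the orbits are distinct.
\end{proof}

\begin{subs}\textbf{Embedded Nash problem.}
We now take $l=\infty$ and omit it from the notation for orbits. The induction
below uses the familiar moves for the dominance order on partitions
\cite{Bry73}.
\end{subs}

\begin{proof}[Proof of Theorem \ref{ThmB}(2)]
The conditions $\cP_k(A)\subset(t^{\sigma_k(\bl)})$ are closed. So by
\eqref{order}, $\cC_{\bl'}\subset\overline{\cC_\bl}$ implies $\bl\preceq\bl'$.
Conversely, let $\bl\preceq\bl'$.

\smallskip
\noindent\textit{Case 1: all entries of $\bl$ and $\bl'$ are finite.}
Put $D_k=\sigma_k(\bl')-\sigma_k(\bl)\ge0$. We use induction on $\sum_k D_k$,
and may assume $\bl\ne\bl'$. Let $i$ be the first index with $D_i>0$. Let $j$ be
the first index after $i$ with $D_j=0$, if there is one. Form $\bl''$ from
$\bl'$ by lowering $\lambda'_i$ by one and, if $j$ exists, raising $\lambda'_j$
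by one. With $\lambda_0=\lambda'_0=0$, we have
\[
\lambda'_{i-1}=\lambda_{i-1}\le\lambda_i<\lambda'_i,
\qquad\text{and}\qquad
\lambda'_j<\lambda_j\le\lambda_{j+1}\le\lambda'_{j+1}\quad\text{if }j<n.
\]
Hence $\bl''\in\Lambda_{n,\infty}$. Replacing $\bl'$ by $\bl''$ lowers $D_i$ and
possibly other positive $D_k$ by one, and leaves the rest unchanged. So
$\cC_{\bl''}\subset\overline{\cC_\bl}$ by induction. Orbit closures are
invariant, so it remains to show $\delta_{\bl'}\in\overline{\cC_{\bl''}}$.

Put $a=\lambda'_i$ and let $\epsilon\in\C^*$. If $j$ does not exist, replace the
$i$-th block of $\delta_{\bl'}$ by $(t^a+\epsilon t^{a-1})J$, which is congruent
to $t^{a-1}J$. Otherwise put $b=\lambda'_j\ge a$, and replace the $i$-th and
$j$-th blocks by
\[
\begin{pmatrix}
0&t^a&\epsilon t^{a-1}&0\\
-t^a&0&0&0\\
-\epsilon t^{a-1}&0&0&t^b\\
0&0&-t^b&0
\end{pmatrix}.
\]
This matrix has $\cP_1=(t^{a-1})$ and $\cP_2=(t^{a+b})$. By Proposition
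\ref{orbits} and \eqref{order}, it is congruent to $t^{a-1}J\oplus t^{b+1}J$.
Either way, we obtain a line in $\M_\infty$ that lies in $\cC_{\bl''}$ for
$\epsilon\neq0$ and passes through $\delta_{\bl'}$ at $\epsilon=0$.

\smallskip
\noindent\textit{Case 2: arbitrary entries.}
Let $F$ be a polynomial vanishing on $\cC_\bl$. For some $L$, the value $F(A)$
depends only on $A$ modulo $t^L$. Let $\bl[L]$ have entries
$\min\{\lambda_k,L\}$. The orbits $\cC_\bl$ and $\cC_{\bl[L]}$ agree modulo
$t^L$, so $F$ vanishes on $\cC_{\bl[L]}$. The formula
\[
\sigma_k(\bl[L])=\min_{0\le j\le k}\{\sigma_j(\bl)+(k-j)L\}
\]
shows that $\bl[L]\preceq\bl'[L]$. By Case 1, $F$ vanishes on $\cC_{\bl'[L]}$,
and hence on $\cC_{\bl'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}(3)]
The sequence $\bl^{(k)}$ is non-decreasing, and since $p\le rk$, its partial
sums are
\begin{equation}\label{minimal}
\sigma_j(\bl^{(k)})=\max\{0,\,p+(j-r)k\}\qquad(0\le j\le n).
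\end{equation}
In particular $\sigma_r(\bl^{(k)})=p$. Now take any $\bl\in\Lambda_{n,\infty}$
with $\sigma_r(\bl)=p$, and put $k=\lambda_r$. As $\bl$ is non-decreasing, we
have $p/r\le k\le p$ and $\sigma_j(\bl)\ge p+(j-r)k$ for all $j$. Thus
$\bl^{(k)}\preceq\bl$. By (1) and (2), the finitely many irreducible sets
$\overline{\cC_{\bl^{(k)}}}$ cover the contact locus.

If $r<n$, then \eqref{minimal} gives $\sigma_{r\pm1}(\bl^{(k)})=p\pm k$. So the
$\bl^{(k)}$ are pairwise incomparable, and none of their orbits lies in the
closure of another. If $r=n$, then \eqref{minimal} gives
$\bl^{(p)}\preceq\bl^{(k)}$ for all $k$.
\end{proof}

\section{Monodromy conjecture}\label{MC}

\begin{subs}\textbf{The log resolution and its fixed points.}
Let $\mu:Y\to\M$ be the blow-up of the product $\cP_1\cdots\cP_r$. It is an
isomorphism outside $V(\cP_r)$. Each factor becomes invertible on $Y$, so the
triangular system
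\begin{equation}\label{divisors}
\cP_k\mathcal O_Y=\mathcal O_Y\Big(-\sum_{i=1}^k(k-i+1)E_i\Big)\qquad(1\le k\le r)
\end{equation}
defines unique Cartier divisors $E_1,\dots,E_r$. The congruence action of
$\mathrm{GL}_m(\C)$ lifts to $Y$ and preserves each $E_i$. Let
$H\subset\mathrm{GL}_m(\C)$ be the diagonal torus. We write $\M'$, $\cP'_k$,
$Y'$, $E'_i$, $H'$ for the same objects with $(m,r)$ replaced by $(m-2,r-1)$.
\end{subs}

\begin{proposition}\label{resolution}
With this notation:
\begin{enumerate}
\item $Y$ is smooth, the $E_i$ are smooth effective divisors with normal
crossings, and $K_\mu=\sum_i(\nu_i-1)E_i$. Thus $\mu$ is a log resolution of
$\cP_r$ with numerical data $(N_i,\nu_i)$.
\item $H$ has exactly $\nu_1\cdots\nu_r$ fixed points on $Y$, and each of them
lies on every $E_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $r$, starting from $r=0$ and any $m\ge0$. In that case
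$Y=\M$, there are no divisors, and the origin is the only fixed point.

Let $r\ge1$. The blow-up of $\cP_1$ is the blow-up of the origin,
\[
\widetilde\M=\{(A,[B])\in\M\times\mathbb P(\M): A\in\C B\},
\]
and $Y$ is the blow-up of $\widetilde\M$ along the pull-back of
$\cP_2\cdots\cP_r$. The variety $\widetilde\M$ is covered by the
$\nu_1=\binom m2$ charts $U_{ab}=\{B_{ab}\ne0\}$ with $a<b$. Permutation
matrices normalize $H$ and permute these charts transitively, so it is enough to
study $U_{12}$. There we scale $B$ so that $B_{12}=1$ and write $A=uB$. By Lemma
\ref{pivot}, $(u,C,A')$ are coordinates on $U_{12}$, and $\cP_k$ pulls back to
$u^k\cP'_{k-1}$. An invertible factor does not change a blow-up. Comparing with
\eqref{divisors}, we get
\begin{equation}\label{product}
Y|_{U_{12}}=\mathbb A^1_u\times\mathbb A^{2(m-2)}_C\times Y',\qquad
E_1=\{u=0\},\qquad E_i=\mathrm{pr}_{Y'}^*E'_{i-1}\quad(i\ge2).
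\end{equation}
The Jacobian of $U_{12}\to\M$ is $u^{\nu_1-1}$ up to a unit, and the numbers
$\nu$ attached to $(m-2,r-1)$ are $\nu_2,\dots,\nu_r$. So (1) follows by
induction.

An element $\mathrm{diag}(z_1,z_2)\oplus z$ of $H$, with $z\in H'$, acts on
$U_{12}$ by
\[
(u,C,A')\longmapsto\big(z_1z_2\,u,\ \ zC\,\mathrm{diag}(z_1,z_2)^{-1},\ \
(z_1z_2)^{-1}zA'z\big).
\]
Thus $u$ and all entries of $C$ have non-trivial weights. On $\M'$ this element
acts as $(z_1z_2)^{-1/2}z\in H'$, and every element of $H'$ arises in this way.
Lifts to a blow-up are unique, so the fixed locus in $Y|_{U_{12}}$ is
$\{0\}\times\{0\}\times(Y')^{H'}$. By induction it consists of
$\nu_2\cdots\nu_r$ points, each lying on every $E_i$. They map to the only fixed
point $(0,[J\oplus0])$ of $U_{12}$, which belongs to no other chart. Summing
over the $\nu_1$ charts proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}(1)(2)]
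Each stratum $E_I^\circ$ is $H$-invariant. By \eqref{fixed} and Proposition
\ref{resolution}(2),
\[
\chi(E_I^\circ)=\begin{cases}\nu_1\cdots\nu_r,& I=\{1,\dots,r\},\\
0,&\text{otherwise.}\end{cases}
\]
This gives the formula for $Z^{\mathrm{top},(1)}_{\cP_r}$. If $d_0\ge2$, then
$r\notin S_{d_0}$ because $N_r=1$, so $Z^{\mathrm{top},(d_0)}_{\cP_r}=0$. This
proves (2). The two outer sets in \eqref{poles} now coincide, which proves (1).
\end{proof}

\begin{subs}\textbf{Monodromy zeta functions.}
The blow-up $\widehat\M$ of $\cP_r$ is the closure in
$\M\times\mathbb P(\bigwedge^{2r}\C^m)$ of the graph of $A\mapsto[\omega_A^r]$.
We look for a fiber of $\phi:Y\to\widehat\M$ that is a single point.
\end{subs}

\begin{lemma}\label{cramer}
Let $B_0\in\M$ have rank $2r+2$. If $B\in\M$ and
$\omega_B^r\in\C^*\omega_{B_0}^r$, then $B\in\C^*B_0$.
\end{lemma}

\begin{proof}
Choose a basis $v_1,\dots,v_m$ with
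$\omega_B=v_1\wedge v_2+\dots+v_{2k-1}\wedge v_{2k}$. Then $k\ge r$. Contracting
$\omega_B^r$ with the dual vectors of $r-1$ of these pairs and of one member of
another pair gives a non-zero multiple of the other member. So the contractions
of $\omega_B^r$ with $(2r-1)$-covectors span exactly
$W=\langle v_1,\dots,v_{2k}\rangle$. Thus $W$ depends only on $[\omega_B^r]$,
and is the same for $B$ and $B_0$.

Replacing $\C^m$ by $W$, we may assume that $B$ and $B_0$ are invertible of size
$2r+2$. Cramer's rule for Pfaffians states that
\[
(B^{-1})_{ij}=(-1)^{i+j}\,\mathrm{Pf}(B_{\hat\imath\hat\jmath})/\mathrm{Pf}(B)
\qquad(i<j),
\]
where $B_{\hat\imath\hat\jmath}$ omits rows and columns $i$ and $j$. The
$\mathrm{Pf}(B_{\hat\imath\hat\jmath})$ are the coefficients of $\omega_B^r/r!$.
Hence $B^{-1}$ and $B_0^{-1}$ are proportional, and so are $B$ and $B_0$.
\end{proof}

\begin{proposition}\label{eigen}
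Let $1\le N\le r$, and assume $r<n$ or $N=1$. Then
$Z^{\mathrm{mon}}_{\cP_r,e}(t)=1-t^N$ for some $e\in\widehat\M$ over $V(\cP_r)$.
In particular, Theorem \ref{ThmA}(3) holds.
\end{proposition}

\begin{proof}
We use induction on $r$.

\smallskip
\noindent\textit{Case 1: $N=r$.}
The map $Y'\to\M'$ identifies the complement of $\bigcup_i E'_i$ with the
complement of $V(\cP'_{r-1})$. So by \eqref{product} and Lemma \ref{pivot}, the
map $Y\to\widetilde\M$ identifies $Y\setminus(E_2\cup\dots\cup E_r)$ with
$\{(A,[B]):\omega_B^r\ne0\}$. On this open set we have
$\phi(A,[B])=(A,[\omega_B^r])$, because this holds on the dense subset $A\ne0$.
In particular,
\[
E_1^\circ=\{[B]\in\mathbb P(\M):\omega_B^r\ne0\},\qquad
\phi([B])=(0,[\omega_B^r]).
\]
If $r=1$, take any $B_0\neq0$. Otherwise $r<n$, and we take $B_0$ of rank
$2r+2$. Put $e=(0,[\omega_{B_0}^r])$. Then $E_1^\circ\cap\phi^{-1}(e)$ is the
single point $[B_0]$. This is clear for $r=1$ and is Lemma \ref{cramer}
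otherwise. Moreover $\phi^{-1}(e)\subset\mu^{-1}(0)=E_1$, so $\phi^{-1}(e)$
misses $E_i^\circ$ for $i\ge2$. Theorem \ref{acampo} gives
$Z^{\mathrm{mon}}_{\cP_r,e}(t)=1-t^r$.

\smallskip
\noindent\textit{Case 2: $N<r$.}
By Lemma \ref{pivot}, the open set $\{A_{12}\ne0\}\subset\M$ is
$\C^*\times\mathbb A^{2(m-2)}\times\M'$, and on it $\cP_r$ is the pull-back of
$\cP'_{r-1}$. Over this set, $\phi$ is therefore the product of an identity map
with $Y'\to\widehat{\M'}$. By \eqref{product} and Theorem \ref{acampo},
\[
Z^{\mathrm{mon}}_{\cP_r,(1,0,e')}(t)=Z^{\mathrm{mon}}_{\cP'_{r-1},e'}(t)
\]
for every $e'$ over $V(\cP'_{r-1})$. We have $N\le r-1$, and $r-1<n-1$ or $N=1$.
So by induction the right side is $1-t^N$ for some $e'$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{ThmA}]
Let $s_0=-\nu_i/N_i$ be a pole. If $r<n$, then $e^{2\pi\sqrt{-1}s_0}$ is an
$N_i$-th root of unity, hence an eigenvalue by (3). If $r=n$, then $\nu_i/N_i$
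equals $2N_i-1$ for even $m$ and $2N_i+1$ for odd $m$. So
$e^{2\pi\sqrt{-1}s_0}=1$, which is again an eigenvalue. This proves the
monodromy conjecture. The holomorphy conjecture holds for $d_0\ge2$ by (2). For
$d_0=1$ its hypothesis is never met, since $1\in E(\cP_r)$.
\end{proof}

\end{document}
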